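\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Maximal distances via invariant subspaces]
{Maximal distances in a commuting graph via invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolinar, Kuzma, and Oblak proved that a matrix of size at least three over an
algebraically closed field attains the maximal distance in the commuting graph
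exactly when it is nonderogatory. We give a short proof of this theorem,
including its explicit form, from one observation about a kernel and an image.
We also shorten the proofs of their theorems on infinite families at distance
four and on rank-one matrices.
\end{abstract}

\keywords{Commuting graph, Distance, Nonderogatory matrix, Invariant subspace,
General position.}
\subjclass[2020]{15A27, 05C50, 05C12}

\maketitle

\section{Introduction and preliminaries}

Two elements of an algebra which do not commute may still be linked by a chain
of noncentral elements, each commuting with the next. The commuting graph
records these chains, and its distance measures how far two elements are from
commuting.

For the algebra of $n\times n$ matrices, $n\ge3$, the largest distance depends
on the field. Akbari, Mohammadian, Radjavi, and Raja~\cite{AMRR} showed that it
is four over an algebraically closed field, where a Jordan cell and its
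transpose attain it, and that it is at most six whenever the graph is
connected. Shitov~\cite{Shitov} showed that six does occur.

The matrices which attain distance four over an algebraically closed field were
determined by Dolinar, Kuzma, and Oblak: they are exactly the nonderogatory
ones~\cite[Theorem~2.10]{DKO}. More precisely, if $A$ and $B$ are
nonderogatory Jordan matrices and no minor of $S$ vanishes, then $A$ and
$S^{-1}BS$ are at distance four~\cite[Theorem~2.5]{DKO}. Their proof replaces
the inner vertices of a path by matrices with maximal centralizers. It then
invokes the classification of those as idempotent or square-zero, up to
scalars, and treats three cases using block Toeplitz forms and minors of an
augmented matrix. Derogatory matrices are handled by a computation with two
Jordan cells, followed by an extension to the whole space. The theorem is
recalled without proof in~\cite[Theorem~2.17]{EGMS}, and we know of no other
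proof.

In this paper both statements are proved in full, in arbitrary characteristic
(Theorems~\ref{thm:S} and~\ref{thm:main}). The new step is
Lemma~\ref{lem:key}: two matrices are at distance four as soon as their
invariant subspaces are in general position. It requires no description of any
centralizer and no division into cases. We keep two ideas from~\cite{DKO}, namely
building rank-one matrices from eigenvectors and conjugating by a matrix with
nonzero minors. After the main proof we give short proofs of two more theorems
of~\cite{DKO}, and we close with an example. The description of semisimple
matrices and the example over $\mathbb{Z}_2$ in~\cite{DKO} are not treated here.

We now fix the notation. Let $M_n(\FF)$ be the algebra of $n\times n$ matrices
over a field $\FF$, with identity $I$ and matrix units $E_{ij}$. It acts on the
column space $\FF^n$, whose standard basis is $e_1,\dots,e_n$. We write
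$A^{\tr}$ for the transpose of $A$, $\CC(A)$ for its centralizer, and
$J_m(\lambda)$ for the upper-triangular Jordan cell of size $m$, with
$J_m=J_m(0)$. A matrix is \emph{derogatory} if it has an eigenspace of dimension
at least two. So it is nonderogatory when its Jordan cells have pairwise
different eigenvalues.

The vertices of the commuting graph are the non-scalar matrices, and distinct
vertices are adjacent when they commute. Thus its distance satisfies
$d(A,B)\le k$ if and only if there are non-scalar matrices
$A=X_0,X_1,\dots,X_k=B$, not necessarily distinct, each commuting with the next.
Simultaneous conjugation preserves $d$.

Subspaces $U,W\subseteq\FF^n$ are \emph{in general position} if
\[
U\cap W=0\qquad\text{or}\qquad U+W=\FF^n .
\]
We will use the elementary fact that if $X$ commutes with $A$, then the kernel,
the image, and the eigenspaces of $X$ are $A$-invariant.

\section{Results}

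From now on $\FF$ is algebraically closed, hence infinite, and $n\ge3$. We
begin with the upper bounds. Part~(i) below is~\cite[Lemma~2.1]{DKO}, with the
same proof. Part~(ii) replaces~\cite[Lemmas~2.3 and~2.4]{DKO}; it carries out
the choice of vectors from~\cite[Corollary~2.2]{DKO} inside eigenspaces.

\begin{lemma}\label{lem:rankone}
Let $A\in M_n(\FF)$.
\begin{itemize}
\item[(i)] Some rank-one matrix commutes with $A$.
\item[(ii)] If $A$ is derogatory and $\rk R=1$, then some rank-one matrix
commutes with both $A$ and $R$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\lambda$ be an eigenvalue of $A$. The spaces $\Ker(A-\lambda I)$ and
$\Ker(A^{\tr}-\lambda I)$ have the same dimension. For nonzero $u$ in the first
and $v$ in the second we have $Auv^{\tr}=\lambda uv^{\tr}=uv^{\tr}A$, which
gives~(i). For~(ii), write $R=xy^{\tr}$ and choose $\lambda$ so that both spaces
have dimension at least two. We can then also require $y^{\tr}u=0=v^{\tr}x$, so
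that $Ruv^{\tr}=0=uv^{\tr}R$.
\end{proof}

\begin{corollary}\label{cor:upper}
Non-scalar matrices $A$ and $B$ satisfy $d(A,B)\le4$. If $A$ is derogatory,
then $d(A,B)\le3$.
\end{corollary}
\begin{proof}
For the second claim, apply Lemma~\ref{lem:rankone}(ii) to a rank-one matrix
$R\in\CC(B)$. The first claim follows, because every $A$ commutes with a
rank-one matrix, and such a matrix is derogatory as $n\ge3$.
\end{proof}

The lower bound rests on the next lemma.

\begin{lemma}\label{lem:key}
Let $A$ and $B$ be non-scalar. If every $A$-invariant subspace is in general
position with every $B$-invariant subspace, then $d(A,B)=4$.
\end{lemma}
\begin{proof}
Otherwise $d(A,B)\le3$, so some non-scalar $X\in\CC(A)$ and $Y\in\CC(B)$
commute. Let $U$ be an eigenspace of $X$. Then $0\ne U\ne\FF^n$, and $U$ is
invariant under $A$ and $Y$. In particular, $Y$ has an eigenvector in $U$.
After subtracting a scalar matrix from $Y$ we may assume that
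$U\cap\Ker Y\ne0$.

Since $\Ker Y$ is $B$-invariant, the hypothesis gives $\FF^n=U+\Ker Y$.
Applying $Y$ we obtain
\[
0\ne\Img Y=YU\subseteq U\ne\FF^n .
\]
So the $B$-invariant subspace $\Img Y$ is not in general position with $U$, a
contradiction.
\end{proof}

To apply it we need only the following textbook fact.

\begin{lemma}\label{lem:coord}
The invariant subspaces of $J_m(\lambda)$ are $\Lin\{e_1,\dots,e_r\}$,
$0\le r\le m$. Every invariant subspace of a nonderogatory matrix in Jordan form
is spanned by standard basis vectors.
\end{lemma}
\begin{proof}
The listed subspaces are invariant. Conversely, $J_m$ acts nilpotently on an
invariant subspace of dimension $r$, which therefore lies in, and so equals,
$\Ker J_m^r=\Lin\{e_1,\dots,e_r\}$. For the second claim, an invariant subspace
is the sum of its intersections with the generalized eigenspaces, and each
generalized eigenspace carries a single Jordan cell.
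\end{proof}

We can now prove the theorem of Dolinar, Kuzma, and Oblak, first in its
explicit form.

\begin{theorem}\label{thm:S}
Let $A,B\in M_n(\FF)$ be nonderogatory matrices in Jordan form, and suppose that
no minor of $S\in M_n(\FF)$ vanishes. Then $d(A,S^{-1}BS)=4$.
\end{theorem}
\begin{proof}
Let $U$ be invariant under $A$, and $W$ under $S^{-1}BS$. Then $SW$ is
$B$-invariant, so Lemma~\ref{lem:coord} gives index sets $K$ and $L$ such that
$U=\Lin\{e_j;\ j\in L\}$ and $W$ is the kernel of
\[
\varphi\colon\FF^n\to\FF^K,\qquad \varphi(x)=\bigl((Sx)_i\bigr)_{i\in K}.
\]
The matrix of $\varphi|_U$ is the submatrix of $S$ with rows $K$ and columns
$L$, which has full rank. Hence $\varphi|_U$ is injective or surjective, that
is, $U\cap W=0$ or $U+W=\FF^n$. Now apply Lemma~\ref{lem:key}.
\end{proof}

\begin{theorem}\label{thm:main}
For a non-scalar $A\in M_n(\FF)$ the following two conditions are equivalent.
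\begin{itemize}
\item[(i)] $A$ is nonderogatory.
\item[(ii)] $d(A,X)=4$ for some non-scalar matrix $X$.
\end{itemize}
When they hold, $X$ can be chosen conjugate to any given nonderogatory matrix.
\end{theorem}
\begin{proof}
(ii)$\Longrightarrow$(i) is contained in Corollary~\ref{cor:upper}. For
(i)$\Longrightarrow$(ii) and the last claim, put $A$ in Jordan form and use
Theorem~\ref{thm:S}. A suitable $S$ exists because the product of all minors is
a nonzero polynomial in the entries and $\FF$ is infinite.
\end{proof}

\begin{remark}
In~\cite{DKO} these theorems are phrased for \emph{minimal} matrices, those $A$
for which no centralizer $\CC(X)$ is properly contained in $\CC(A)$.
In~\cite{EGMS} the condition $\CC(A)=\FF[A]$ appears. Both are known synonyms of
``nonderogatory'', and~\cite{DKO} quotes the first from~\cite{Semrl}. For
completeness, here is a proof.

A nonderogatory $A$ has a cyclic vector, and a member of $\CC(A)$ is determined
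by its value on that vector, so $\CC(A)=\FF[A]$. If $\CC(A)=\FF[A]$ and
$\CC(X)\subseteq\CC(A)$, then $X\in\FF[A]$, whence $\CC(A)\subseteq\CC(X)$; so
$A$ is minimal. Finally, let $A$ be derogatory and in Jordan form, and obtain $X$
by giving its cells pairwise different eigenvalues. Then
$\CC(X)=\FF[X]\subseteq\CC(A)$. The matrices $uv^{\tr}\in\CC(A)$ from the proof
of Lemma~\ref{lem:rankone}(i) have infinitely many images, while by
Lemma~\ref{lem:coord} the members of $\CC(X)$ have finitely many. So the
inclusion is proper and $A$ is not minimal.
\end{remark}

This completes the proof of the main theorem, and we turn to applications. The
first is~\cite[Theorem~2.7]{DKO}, which was proved there separately for $n=3$,
$n=4$, and $n\ge5$, with an additional argument in characteristic two. With
Lemma~\ref{lem:key} a single construction suffices.

\begin{theorem}
Let $N=\sum_{1\le i\le n/2}E_{n+1-i,\,i}$, and for $\alpha\in\FF$ let
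\[
X_\alpha=(I+\alpha N)J_n(I-\alpha N).
\]
Then $d(X_\alpha,X_\beta)=4$ whenever $\alpha\ne\beta$, and
$d(X_\alpha,E_{22})=2$ for all $\alpha$.
\end{theorem}
\begin{proof}
Since $N^2=0$, the matrix $X_\alpha$ is conjugate to $J_n$, and its invariant
subspaces form the chain $U_k^\alpha=(I+\alpha N)\Lin\{e_1,\dots,e_k\}$,
$0\le k\le n$. For $k\le n/2$ we have
\[
U_k^\alpha=\Lin\{e_i+\alpha e_{n+1-i};\ i\le k\},\qquad
U_{n-k}^\beta=U_k^\beta+\Lin\{e_i;\ k<i\le n-k\}.
\]
So $U_k^\alpha\oplus U_{n-k}^\beta=\FF^n$ when $\alpha\ne\beta$, and by symmetry
this holds for every $k$. Hence $U_k^\alpha\cap U_l^\beta=0$ if $k+l\le n$, and
$U_k^\alpha+U_l^\beta=\FF^n$ otherwise. Lemma~\ref{lem:key} gives
$d(X_\alpha,X_\beta)=4$.

The rank-one matrix $X_\alpha^{n-1}=(e_1+\alpha e_n)(e_n-\alpha e_1)^{\tr}$
commutes with $X_\alpha$ and with $E_{22}$. Thus $d(X_\alpha,E_{22})\le2$ for
all $\alpha$, and the triangle inequality forces equality.
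\end{proof}

The second application is~\cite[Theorem~2.9]{DKO}. Here a generic choice of
basis replaces the computations of~\cite[Lemma~2.8]{DKO}. For related results on
the corners of conjugates of a matrix, see~\cite{BH}.

\begin{theorem}
For a non-scalar $R\in M_n(\FF)$ the following two conditions are equivalent.
\begin{itemize}
\item[(i)] $R$ has the same centralizer as some rank-one matrix.
\item[(ii)] $d(R,X)\le2$ for every non-scalar derogatory $X$.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Longrightarrow$(ii) follows from Lemma~\ref{lem:rankone}(ii).

Suppose that (i) fails, so that $\rk(R-\lambda I)\ge2$ for every $\lambda$. If
$R$ is nonderogatory, take $B$ with $d(R,B)=4$. A rank-one $X\in\CC(B)$ then
violates~(ii).

So let $R$ be derogatory. We first find $u,v$ such that $u,v,Ru,Rv$ are linearly
independent. The invariant factors of $R$ split $\FF^n$ into at least two cyclic
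subspaces. If two of them have dimension at least two, let $u,v$ be their cyclic
vectors. Otherwise $R$ is conjugate to $C\oplus\lambda I$, where $C$ has a cyclic
vector $u$ and has $\lambda$ as an eigenvalue. The size of $C$ is
$\rk(R-\lambda I)+1\ge3$, and we take $v=Ru+w$ with $w\ne0$ in the second
summand.

Consider the minor of $T^{-1}RT$ in rows $1,2$ and columns $3,4$, and the entries
of $T^{-1}RT$ at the positions $(3,j)$, $4\le j\le n$. Each is a nonzero rational
function of $T$. Indeed, the minor equals $1$ if the first columns of $T$ are
$Ru,Rv,u,v$, and the entry $(3,j)$ equals $1$ if columns $3$ and $j$ of $T$ are
$Ru$ and $u$. As $\FF$ is infinite, after a conjugation we may assume that this
minor and these entries of $R$ are all nonzero.

Let $X=\diag(0,0,\mu_3,\dots,\mu_n)$ with distinct nonzero $\mu_j$, and let
$Z\in\CC(X)\cap\CC(R)$. Then $Z=Z_0\oplus\diag(z_3,\dots,z_n)$ with
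$Z_0\in M_2(\FF)$, and after subtracting a scalar matrix, $z_3=0$. The positions
$(3,j)$ of $ZR=RZ$ give $z_j=0$ for all $j$. Rows $1,2$ and columns $3,4$ then
give $Z_0=0$. So only scalar matrices commute with both $R$ and the derogatory
matrix $X$, and $d(R,X)\ge3$.
\end{proof}

Our closing example recovers the pair $J_n,J_n^{\tr}$ of~\cite{AMRR} and the
companion matrices of~\cite[Remark~2.6]{DKO}.

\begin{example}
Let $B=[b_{ij}]\in M_n(\FF)$ satisfy $b_{j+1,j}\ne0$ for $j<n$, and $b_{ij}=0$ for
$i>j+1$. Then $d(J_n,B)=4$.

Indeed, the map $f\mapsto f(B)e_1$ sends $\FF[t]$ onto $\FF^n$. For $r\le n$ it
sends the polynomials of degree less than $r$ onto
$U_r=\Lin\{e_1,\dots,e_r\}$. The preimage of a $B$-invariant subspace $W$ is an
ideal, generated by some $q\ne0$. If $r\le\deg q$, then $U_r\cap W=0$.
Otherwise division by $q$ gives $U_r+W=\FF^n$. The claim follows from
Lemmas~\ref{lem:key} and~\ref{lem:coord}.
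\end{example}

\end{document}
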